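# Rank, determinant, trace: a short proof of Haslehurst's theorem on factor groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** From two embeddings of one Bratteli diagram in another, Haslehurst constructed a factor of an AF equivalence relation. He computed its K-theory using Putnam's excision theorem. We give an elementary proof of his full theorem. In suitable coordinates the factor is again a tail equivalence relation, and its C\*-algebra is an explicit limit of circle algebras. The rank, determinant and trace of a single matrix identity then give $K_0$, $K_1$ and the tracial states. An independent appendix removes excision from Haslehurst's second theorem as well, and sharpens it.

## 1. Statement and previous work

Let $(V,E)$ and $(W,F)$ be Bratteli diagrams. An edge $e$ of level $n$ runs from a vertex $s(e)$ of level $n-1$ to a vertex $t(e)$ of level $n$. Levels are finite, level $0$ is a single root, every vertex emits an edge, and every vertex except the root receives one.

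Suppose given two embeddings $\xi^0,\xi^1$ of $(W,F)$ in $(V,E)$ that agree on vertices and have disjoint edge sets. Thus we regard $W_n$ as a subset of $V_n$, and each $f\in F$ gives two parallel edges $f^j=\xi^j(f)$. We call $j$ the *digit* of $f^j$. The remaining edges of $E$ are called *free*, and form a set $D$.

Let $X_E$ be the space of infinite paths from the root. Put
$$R_n=\{(x,y)\in X_E^2:x_k=y_k\text{ for }k>n\}.$$
Tail equivalence $R_E=\bigcup_nR_n$ carries the inductive limit topology, in which each $R_n$ is compact and open.

Haslehurst's space $X_\xi$ is the quotient of $X_E$ that identifies the pairs
$$
\begin{aligned}
p\,f^1_{m+1}f^0_{m+2}f^0_{m+3}\cdots&\sim p\,f^0_{m+1}f^1_{m+2}f^1_{m+3}\cdots,\\
p\,f^0_{m+1}f^0_{m+2}f^0_{m+3}\cdots&\sim p\,f^1_{m+1}f^1_{m+2}f^1_{m+3}\cdots.
\end{aligned}\tag{1}
$$
Here $p$ is a path of length $m\ge0$. In the second line, $p$ must be empty or end in a free edge.

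Let $R_\xi$ be the image of $R_E$ in $X_\xi^2$, with the quotient topology from the map $\pi:R_E\to R_\xi$. Write $A=C_r^*(R_\xi)$, $B=C_r^*(R_E)$, and $\alpha(g)=g\circ\pi$. We check below that $\alpha$ defines a unital embedding $A\to B$.

**Theorem A** (Haslehurst [H, Theorem 1.1]).

1. $X_\xi$ is compact and metrizable, and has covering dimension one. Each connected component is a point or a circle.
2. $R_\xi$ is a second countable, locally compact, Hausdorff, principal étale groupoid of dynamic asymptotic dimension zero.
3. If $R_E$ is minimal, then so is $R_\xi$, and $A$ is classifiable. That is, $A$ is unital, separable and simple, has finite nuclear dimension, and satisfies the UCT.
4. $\alpha_*:K_0(A)\to K_0(B)$ is a unital order isomorphism.
5. $K_1(A)\cong K_0(C_r^*(R_F))$.
6. The map $\tau\mapsto\tau\circ\alpha$ is an affine homeomorphism $T(B)\to T(A)$ of tracial state spaces.

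The assumption of full edge connections made in [H, §3] is not needed.

### Previous work

The only proof of Theorem A that I know is Haslehurst's. It studies $X_\xi$ through several families of saturated open sets. It computes K-theory using relative K-groups and Putnam's excision theorem [P2]. This requires verifying regularity, measure regularity and a norm-controlled extension property, and analysing two auxiliary groupoids with new topologies. Traces are treated by separate estimates on invariant measures. When there are no free edges, [H] also identifies $A$ as an AF algebra tensored with a Bunce–Deddens algebra.

The pair of embeddings comes from Putnam [P1], who later studied the stationary version of the quotient [P3]. Hume and Whittaker [HW] identified those stationary quotients with limit spaces of Katsura–Exel–Pardo actions. They described them as bundles of circles and points over a totally disconnected space.

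### What is new

The new contribution is the proof. We show directly, without assuming minimality, that $A$ is the closure of an increasing union of algebras
$$A_n\cong\bigoplus_{v\in W_n}C(\mathbb T,M_{k(v)})\ \oplus\bigoplus_{v\in V_n\setminus W_n}M_{k(v)},$$
where $k(v)$ counts the $E$-paths from the root to $v$. Each free edge contributes a point evaluation to the connecting map, and each edge of $F$ contributes a twice-around embedding. We read the invariant off from this. No relative K-theory, excision, invariant measures, classification theorem or result of [H] is used.

The ingredients have precedents. Reading digits as a binary angle occurs in [H] and [P3]. Our model for $X_\xi$ is the path space of a topological graph of Katsura's type $E\times_{n,m}\mathbb T$ [K], in keeping with the connection found in [HW]. Twice-around embeddings go back to Bunce and Deddens [BD].

### Standard facts

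For an étale equivalence relation $R$, a function $g\in C_c(R)$ acts on $\ell^2$ of each class by the matrix $(g(x,y))$. Its reduced norm is the supremum of the norms of these matrices. Besides this definition and continuity of ordered K-theory, we use the following.

* **(F1)** An inverse limit of a sequence of compact metric spaces of dimension at most one has dimension at most one [E, §1.13].
* **(F2)** Rank identifies $K_0(C(\mathbb T,M_k))$ with $\mathbb Z$ as an ordered group. The winding number of the determinant identifies $K_1(C(\mathbb T,M_k))$ with $\mathbb Z$. Over a totally disconnected compact space, projections with the same rank function are equivalent [B].
* **(F3)** $B$ is AF, and $K_0(B)=\varinjlim\mathbb Z^{V_n}$ with the incidence matrices of $E$. The same holds for $(W,F)$. Tracial states of a unital AF algebra correspond bijectively to states on its $K_0$-group [B, R].
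* **(F4)** A minimal Hausdorff étale equivalence relation has simple reduced C\*-algebra [R, II.4.6]. A limit of a sequence of algebras of the form $A_n$ has nuclear dimension at most one [WZ, §2] and satisfies the UCT [B, §§22–23].

## 2. Coordinates on the quotient

Let $\bar X$ be the path space of the diagram with vertices $V$ and edges $D\sqcup F$. Forgetting digits gives a map $x\mapsto\bar x$ from $X_E$ to $\bar X$. Let $\Omega$ be the compact metrizable space of pairs $(a,z)\in\bar X\times\mathbb T^{\{0,1,2,\dots\}}$ such that, for all $n\ge1$,
$$z_{n-1}=1\ \text{ if }a_n\in D,\qquad z_{n-1}^2=z_n\ \text{ if }a_n\in F.\tag{2}$$

For $x\in X_E$, read the digits $j_1,j_2,\dots$ of $x_{n+1},x_{n+2},\dots$, stopping at the first free edge if there is one. Put $\theta_n(x)=\sum_kj_k2^{-k}$. This is continuous in $x$, because the first $n+k$ edges determine it to within $2^{-k}$. We have $\theta_{n-1}(x)=0$ if $x_n$ is free, and $\theta_{n-1}(x)=(j+\theta_n(x))/2$ if $x_n=f^j$. Hence
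$$\rho(x)=\big(\bar x,\ (e^{2\pi i\theta_n(x)})_{n\ge0}\big)$$
defines a continuous map $\rho:X_E\to\Omega$.

**Lemma 1.** *The map $\rho$ is onto and identifies exactly the pairs (1). Each fibre of $\Omega\to\bar X$ is either a product of finite sets or a finite disjoint union of circles.*

*Proof.* Fix $a\in\bar X$, and split its $F$-edges into maximal runs of consecutive edges. A path $x$ with $\bar x=a$ amounts to a choice of binary word for each run.

By (2), a point of $\Omega$ over $a$ amounts to a choice of $z_m$ for each run $a_{m+1},a_{m+2},\dots$. If the run has finite length $\ell$, the only constraint is $z_m^{2^\ell}=1$. If it is infinite, there is no constraint.

In these terms, $\rho$ acts on each run by
$$j_1j_2\cdots\longmapsto\exp\Big(2\pi i\sum_kj_k2^{-k}\Big).$$
For a finite run, this is a bijection onto the $2^\ell$-th roots of unity. For an infinite run, it maps onto $\mathbb T$ and identifies exactly $w100\cdots$ with $w011\cdots$, and $000\cdots$ with $111\cdots$. These are the pairs (1). Finally, if there is an infinite run, then the other runs are finite in length and in number. ∎

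By compactness, $\rho$ induces a homeomorphism $X_\xi\cong\Omega$. We identify the two spaces.

### Finite paths

Put $\mathbb T_v=\mathbb T$ for $v\in W$, and $\mathbb T_v=\{1\}$ for $v\notin W$. Let $P_n$ be the space of tuples $(a_1,\dots,a_n;z_0,\dots,z_n)$ satisfying (2), where $a_1\cdots a_n$ is a path from the root to some $v\in V_n$ and $z_n\in\mathbb T_v$. Call $(v,z_n)$ the *end* of the tuple.

These tuples are exactly the truncations $\omega|n$ of points $\omega\in\Omega$. Indeed, every vertex of $W$ emits an $F$-edge, along which any $z_n$ can be continued by squaring. The other vertices emit only free edges, along which precisely $z_n=1$ can be continued.

Let $P(v,\zeta)$ be the set of tuples with end $(v,\zeta)$. For $v\in V_{n+1}$, sort these tuples by $(a_{n+1},z_n)$ and truncate them. This gives a decomposition into *blocks*:
$$P(v,\zeta)\ \cong\bigsqcup_{e\in D,\ t(e)=v}P(s(e),1)\ \ \sqcup\bigsqcup_{f\in F,\ t(f)=v}\ \bigsqcup_{\eta^2=\zeta}P(s(f),\eta).\tag{3}$$

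By induction, the end map $P_n\to\bigsqcup_{v\in V_n}\mathbb T_v$ is a covering, of degree $k(v)$ over $\mathbb T_v$. In the inductive step, a free edge contributes a trivial covering, and an $F$-edge contributes a covering from the previous level followed by squaring.

**Proof of part 1.** Since $\bar X$ is totally disconnected, the components of $\Omega$ are those of its fibres over $\bar X$. By Lemma 1 they are points and circles. A circle occurs over any infinite $F$-path, so $\dim\Omega\ge1$. Each $P_n$ is a finite disjoint union of points and circles, and $\Omega=\varprojlim P_n$. So $\dim\Omega\le1$ by (F1). ∎

### The equivalence relation

Let $S_n\subset\Omega^2$ be the closed equivalence relation in which $(a,z)$ and $(a',z')$ are related when
$$a_k=a'_k\ \text{ for }k>n,\qquad z_k=z'_k\ \text{ for }k\ge n.$$
Truncation identifies the $S_n$-class of $\omega$ with $P(v,\zeta)$, where $(v,\zeta)$ is the end of $\omega|n$. Thus each coordinate projection $S_n\to\Omega$ is a pullback of the covering $P_n\to\bigsqcup_v\mathbb T_v$. In particular, $S_n$ is étale.

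**Lemma 2.** *The map $\rho$ sends each $R_n$-class bijectively onto an $S_n$-class.*

*Proof.* Fix the edges of $x$ after level $k$. This fixes the vertex at level $k$ and the number $\theta_k(x)$, hence also $z_k$. The choices of $x_k$ then correspond bijectively to the choices of $(a_k,z_{k-1})$ allowed by (2). A free edge $e$ gives $(e,1)$, while $f^0$ and $f^1$ give $f$ together with the two square roots of $z_k$. Apply this for $k=n,n-1,\dots,1$. ∎

**Proof of part 2.** By Lemma 2, $R_\xi=\bigcup_nS_n$, and $\rho$ maps each $R_E$-class bijectively onto an $R_\xi$-class. It follows that $\pi^{-1}(S_n)=R_n$, so $S_n$ is open in $R_\xi$. Since $R_n$ is compact and $\Omega^2$ is Hausdorff, the quotient topology on $S_n$ is its topology as a subset of $\Omega^2$.

Thus $R_\xi$ is an increasing union of open subgroupoids, each a compact metrizable étale equivalence relation. It is therefore second countable, locally compact, Hausdorff, principal and étale. Every relatively compact subset lies in a compact subgroupoid $S_n$, so the dynamic asymptotic dimension is zero by definition [GWY, §5]. ∎

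We have also shown that $\pi$ is proper, and that $g$ and $g\circ\pi$ have the same matrices on corresponding classes. Hence $\alpha$ extends to a unital embedding $A\to B$.

## 3. The circle algebras

Let $A_n$ consist of the continuous functions $h(p,q)$ on pairs $p,q\in P_n$ with the same end. Such a function is a family of matrices $h[v,\zeta]$ acting on the spaces $\ell^2(P(v,\zeta))$. We give $A_n$ the matrix operations.

These spaces form a Hermitian vector bundle of rank $k(v)$ over $\mathbb T_v$. The bundle is trivial because $U(k(v))$ is connected. Therefore
$$A_n\cong\bigoplus_{v\in V_n}C(\mathbb T_v,M_{k(v)}).$$

Regard $h\in A_n$ as the function on $R_\xi$ equal to $h(\omega|n,\omega'|n)$ on $S_n$ and zero elsewhere. Its matrix on an $R_\xi$-class is block diagonal, with one block $h[v,\zeta]$ for each $S_n$-class. Every $(v,\zeta)$ occurs in some class. So $A_n$ is a unital C\*-subalgebra of $A$.

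**Proposition 3.** *We have $A_n\subset A_{n+1}$, and $\bigcup_nA_n$ is dense in $A$. For $h\in A_n$, $v\in V_{n+1}$ and $\zeta\in\mathbb T_v$,*
$$h[v,\zeta]=\bigoplus_{e\in D,\ t(e)=v}h[s(e),1]\ \oplus\bigoplus_{f\in F,\ t(f)=v}\ \bigoplus_{\eta^2=\zeta}h[s(f),\eta].\tag{$*$}$$

*Proof.* A pair in $S_{n+1}$ lies in $S_n$ exactly when its two truncations in $P_{n+1}$ lie in the same block of (3). Among pairs with a common end, this is a clopen condition, because distinct blocks differ in the last edge or in the sign of $\eta$. This gives the inclusion and $(*)$.

For density, fix $n$. The restrictions to $S_n$ of elements of $\bigcup_{m\ge n}A_m$ are the continuous functions of finitely many coordinates. By Stone–Weierstrass they are uniformly dense in $C(S_n)$. Their extensions by zero still lie in $\bigcup_mA_m$, since $1_{S_n}\in A_n$ and each $A_m$ is closed under pointwise products. On $C(S_n)$ we have
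$$\|g\|_A\le\max_{v\in V_n}k(v)\cdot\|g\|_\infty.$$
Hence the closure of $\bigcup_mA_m$ contains $\bigcup_nC(S_n)=C_c(R_\xi)$. ∎

**Proof of part 3.** The continuous surjection $\rho$ maps dense classes onto dense classes, so minimality passes to $R_\xi$. The rest follows from Proposition 3 and (F4). ∎

## 4. Rank, determinant, trace

**Rank: proof of part 4.** The ranks $r_v=\operatorname{rank}h[v,\zeta]$ of projections $h$ over $A_n$ identify $K_0(A_n)$ with $\mathbb Z^{V_n}$ as an ordered group. Taking ranks in $(*)$ gives
$$r_v=\sum_{e\in D,\ t(e)=v}r_{s(e)}+2\sum_{f\in F,\ t(f)=v}r_{s(f)}=\sum_{e\in E,\ t(e)=v}r_{s(e)}.$$
So $K_0(A)$ and $K_0(B)$ are limits of the same system of ordered groups.

It remains to see that $\alpha$ induces this identification. Write
$$C(R_n)=\bigoplus_{v\in V_n}C(X_v,M_{k(v)})\subset B,$$
where $X_v$ is the totally disconnected space of infinite $E$-paths starting at $v$. The constant functions form the $n$-th algebra of the usual AF filtration of $B$. By Lemma 2, $\alpha(h)$ has rank $r_v$ at every point of $X_v$. By (F2), it is equivalent to a constant projection with these ranks, as required. ∎

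**Determinant: proof of part 5.** For a unitary $h$ over $A_n$, put $d_v(\zeta)=\det h[v,\zeta]$. The winding numbers of the $d_v$, for $v\in W_n$, identify $K_1(A_n)$ with $\mathbb Z^{W_n}$. For $v\in W_{n+1}$, taking determinants in $(*)$ gives
$$d_v(\eta^2)=\text{const}\cdot\prod_{f\in F,\ t(f)=v}d_{s(f)}(\eta)\,d_{s(f)}(-\eta).$$
Take winding numbers in $\eta$ and divide by two:
$$\operatorname{wind}d_v=\sum_{f\in F,\ t(f)=v}\operatorname{wind}d_{s(f)}.$$
The connecting maps on $K_1$ are thus the incidence matrices of $F$. By (F3), $K_1(A)\cong K_0(C_r^*(R_F))$. ∎

**Trace: proof of part 6.** We first show that a tracial state $\tau$ of $A$ is determined by its values on projections.

Consider $h\in A_n$ such that each $\operatorname{Tr}h[v,\zeta]$ is a Laurent polynomial in $\zeta$. Such elements are dense in $A_n$. We have
$$\sum_{\eta^2=\zeta}\eta^k=\begin{cases}2\zeta^{k/2}&k\text{ even},\\0&k\text{ odd}.\end{cases}$$
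Taking traces in $(*)$, we see that the traces at the next level are again Laurent polynomials, and that the largest absolute value of an exponent is at least halved.

So at some level $m$, each $\operatorname{Tr}h[v,\zeta]$ is a constant $c_v$. Let $1_v$ be the unit of the $v$-th summand of $A_m$. A matrix of trace zero over a commutative unital algebra is a sum of commutators. Therefore
$$\tau(h)=\sum_{v\in V_m}\frac{c_v}{k(v)}\,\tau(1_v),$$
which proves the claim.

Now consider the maps
$$T(B)\xrightarrow{\ \tau\mapsto\tau\circ\alpha\ }T(A)\longrightarrow\{\text{states on }K_0(A)\}.$$
The composite is bijective by part 4 and (F3). We have just shown that the second map is injective. Hence the first is bijective. It is a continuous affine map between compact Hausdorff spaces, so it is an affine homeomorphism. ∎

This completes the proof of Theorem A.

## Appendix. Haslehurst's second theorem

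The other theorem of [H] concerns a modification of the extensions of Deeley, Putnam and Strung [DPS]. It too is proved there by excision. We recall the construction from [H, §4] and compute its K-theory directly. Nothing above depends on this appendix.

Let $(X,\varphi)$ be a Cantor minimal system, presented as the Vershik map of a properly ordered Bratteli diagram. Let $C$ be the attractor of a finite family $\mathcal F$ of injective contractions, with ratios at most $\lambda<1$. Each edge $e$ of level $n$ is labelled by a map $\psi_e:C\to C$, which is either the identity or a composite of $n$ members of $\mathcal F$. Maximal and minimal edges are not labelled by the identity. The other conditions on the labels in [H] will not be needed. Put
$$\psi_{x|n}=\psi_{x_1}\circ\cdots\circ\psi_{x_n},\qquad X_n=\{(x,c):c\in\psi_{x|n}(C)\},\qquad\tilde X=\bigcap_nX_n.$$

Let $Z_n$ be the set of paths whose labels after level $n$ are all the identity, and let $Z=\bigcup_nZ_n$. The fibre of $\tilde X$ over $x\notin Z$ is a point. The fibre over $x\in Z_n$ is parametrized by $\kappa_x(c)=(x,\psi_{x|n}(c))$, for $c\in C$. The extension is the homeomorphism $\tilde\varphi$ of $\tilde X$ that lifts $\varphi$ and satisfies $\tilde\varphi\circ\kappa_x=\kappa_{\varphi(x)}$. Both actions are free, so the C\*-algebras of their orbit relations are the crossed products.

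Write $G^0=K^0(C)/\mathbb Z[1]$ and $G^1=K^1(C)$.

**Theorem B.** *There is an AF algebra $J$ with an exact sequence*
$$0\to K_0(C(X)\rtimes\mathbb Z)\to K_0(C(\tilde X)\rtimes\mathbb Z)\to K_0(J)\otimes G^0\to0,$$
*which splits if $C$ is connected. Moreover,*
$$K_1(C(\tilde X)\rtimes\mathbb Z)\cong\mathbb Z\oplus\big(K_0(J)\otimes G^1\big).$$

This contains [H, Theorem 1.4], where $K_1$ is given only as an extension and the question of splitting is left open.

*Proof.* Write $M^\varphi$ and $M_\varphi$ for invariants and coinvariants. For a homeomorphism $\varphi$ of a locally compact space $Y$, we use the natural Pimsner–Voiculescu sequences [B, §10.2]
$$0\to K^j(Y)_\varphi\to K_j(C_0(Y)\rtimes\mathbb Z)\to K^{1-j}(Y)^\varphi\to0.\tag{4}$$

*Step 1: the algebra $J$.* Each $Z_n$ is compact, and is clopen in $Z_{n+1}$. Give $Z$ the inductive limit topology. For $x\in Z_n$, the edge $x_{n+1}$ is neither maximal nor minimal, so $\varphi^{\pm1}$ changes only the first $n+1$ edges of $x$. Hence $\varphi$ is a homeomorphism of $Z$. Its groupoid is the increasing union of the compact open relations $R_n\cap Z_n^2$, with $R_n$ defined as in §1. The algebras of these relations are finite sums of matrix algebras over commutative AF algebras. So $J=C_0(Z)\rtimes\mathbb Z$ is AF, and (4) gives $K_0(J)=C_c(Z,\mathbb Z)_\varphi$.

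Every orbit leaves $Z_n$, as one sees by replacing the first $n+1$ edges of a path by the minimal path to the same vertex. Thus for any discrete abelian group $G$,
$$C_c(Z,G)^\varphi=0,\qquad C_c(Z,G)_\varphi=K_0(J)\otimes G.\tag{5}$$

*Step 2: restriction to fibres.* We claim that $\beta\mapsto(x\mapsto[\kappa_x^*\beta])$ gives an exact sequence
$$0\to K^j(X)\to K^j(\tilde X)\to C_c(Z,G^j)\to0.\tag{6}$$
The maps are equivariant by the definition of $\tilde\varphi$.

Identify $X\times C$ with $X_n$ using the maps $\psi_{x|n}$. Then $K^j(X_n)=C(X,K^j(C))$ contains $K^j(X)$, with quotient $C(X,G^j)$. By continuity, $K^j(X)$ embeds in $K^j(\tilde X)$, with quotient $\varinjlim C(X,G^j)$. In this limit, an element $g_n$ at stage $n$ is sent to
$$g_m(x)=(\psi_{x_{n+1}}\circ\cdots\circ\psi_{x_m})^*g_n(x)\qquad(m\ge n).$$
Restriction to the fibre over $x\in Z$ is the eventual value of $g_m(x)$.

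By local triviality and the Lebesgue number lemma, any finite subset of $G^j$ is killed by all maps $C\to C$ whose image has small enough diameter. Apply this to the values of $g_n$. We get $N\ge n$ such that $g_m(x)=0$ whenever one of $x_{N+1},\dots,x_m$ has a nonidentity label, since the composite then has ratio at most $\lambda^N$. The eventual value is therefore $g_N$ on $Z_N$ and zero elsewhere on $X$. In particular it defines an element of $C_c(Z,G^j)$.

If this element is zero, the decreasing compact sets $\{g_m\ne0\}$ have empty intersection, so some $g_m$ is zero.

Conversely, let $g\in C_c(Z,G^j)$. Choose $N$ so that $g$ is supported in $Z_N$ and its values are killed by maps of ratio at most $\lambda^N$. Extend $g|_{Z_N}$ to a locally constant function $g_N$ on $X$ with no new nonzero values. Its eventual value is $g$. This proves (6).

*Step 3: conclusion.* Apply the snake lemma to $1-\varphi^*$ on (6), and use (5). We obtain $K^j(\tilde X)^\varphi=K^j(X)^\varphi$, which is $\mathbb Z$ for $j=0$ and zero for $j=1$. We also obtain
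$$0\to K^j(X)_\varphi\to K^j(\tilde X)_\varphi\to K_0(J)\otimes G^j\to0.$$
For $j=0$, this is the asserted sequence, by (4). For $j=1$, since $K^1(X)=0$, sequence (4) becomes
$$0\to K_0(J)\otimes G^1\to K_1(C(\tilde X)\rtimes\mathbb Z)\to\mathbb Z\to0.$$
By naturality, it is split by the map from $K_1(C(X)\rtimes\mathbb Z)=\mathbb Z$.

Finally, if $C$ is connected, then so are all fibres of $\tilde X\to X$. The rank map
$$K^0(\tilde X)\to C(\tilde X,\mathbb Z)=C(X,\mathbb Z)=K^0(X)$$
then splits (6) equivariantly for $j=0$. Hence the $K_0$ sequence splits. ∎

## References

[B] B. Blackadar, *K-Theory for Operator Algebras*, 2nd ed., Cambridge University Press, 1998.

[BD] J. Bunce and J. Deddens, A family of simple C\*-algebras related to weighted shift operators, *J. Funct. Anal.* 19 (1975), 13–24.

[DPS] R. J. Deeley, I. F. Putnam and K. R. Strung, Non-homogeneous extensions of Cantor minimal systems, arXiv:1907.04153.

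[E] R. Engelking, *Dimension Theory*, North-Holland, 1978.

[GWY] E. Guentner, R. Willett and G. Yu, Dynamic asymptotic dimension: relation to dynamics, topology, coarse geometry, and C\*-algebras, *Math. Ann.* 367 (2017), 785–829.

[H] M. Haslehurst, Some examples of factor groupoids, *J. Operator Theory* 91 (2024), 471–504; arXiv:2204.13888.

[HW] J. B. Hume and M. F. Whittaker, Katsura–Exel–Pardo self-similar actions, Putnam's binary factors and their limit spaces, arXiv:2405.19863.

[K] T. Katsura, A class of C\*-algebras generalizing both graph algebras and homeomorphism C\*-algebras IV, pure infiniteness, arXiv:math/0509343.

[P1] I. F. Putnam, Some classifiable groupoid C\*-algebras with prescribed K-theory, arXiv:1611.04649.

[P2] I. F. Putnam, An excision theorem for the K-theory of C\*-algebras, with applications to groupoid C\*-algebras, arXiv:2008.09705.

[P3] I. F. Putnam, Binary factors of shifts of finite type, arXiv:2208.14427.

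[R] J. Renault, *A Groupoid Approach to C\*-Algebras*, Lecture Notes in Mathematics 793, Springer, 1980.

[WZ] W. Winter and J. Zacharias, The nuclear dimension of C\*-algebras, *Adv. Math.* 224 (2010), 461–498.
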